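\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\inter}{\operatorname{Int}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{question}[thm]{Question}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\begin{document}
\title[Rationally Connected Real Models]{Rationally Connected Real Models\\ of Hypersurfaces and Framed Boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Every closed smooth hypersurface of $\R^{n+1}$ is isotopic to a real algebraic one. This goes back to \cite{Seifert}; for other codimensions see \cite{Nash,Tognoli,Banecki}. Nash also conjectured that every closed connected manifold has a {\it rational} model. For smooth projective varieties this fails in dimension 2 by \cite{Comessatti} and in dimension 3 by \cite{K98}. In higher dimensions, hyperbolic manifolds are excluded by the theorem of Viterbo and Eliashberg (see \cite{Kharlamov}). In dimension 3 the conjecture becomes true if one gives up smoothness \cite{BM} or projectivity \cite{K00}.

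The negative results do not really use rationality. They hold for the larger class of {\it rationally connected} varieties, those where two general complex points lie on a rational curve. We are thus led to the following form of the problem of Nash (cf.\ \cite[Sec.\ 6]{K01}).

\begin{question}\label{q}
Which closed manifolds are diffeomorphic to $X(\R)$ for a smooth, projective, rationally connected variety $X$ over $\R$?
\end{question}

Such an $X$ is called a {\it rationally connected model} of the manifold. In dimensions 2 and 3 the orientable manifolds that have one are very special. The purpose of this paper is to show that in high dimensions a small amount of connectivity removes every obstruction for hypersurfaces.

\begin{thm}\label{hyp.thm}
Let $M\subset\R^{n+1}$ be a closed smooth hypersurface. If $M$ is $q$-connected for some $q\geq\sqrt{8n}$, then $M$ has a rationally connected model.
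\end{thm}

This follows from a result which allows any fundamental group and higher codimension. We say that a compact manifold has {\it handle dimension $\leq k$} if it has a handle decomposition with all indices $\leq k$.

\begin{thm}\label{main.thm}
Let $e,k\geq 1$. Let $W\subset\R^{n+e}$ be a compact, connected, smooth submanifold of dimension $n+1$, with trivial normal bundle and of handle dimension $\leq k$. Assume that
$$
n\geq k+1+\sqrt{8ek}.
$$
Then $\partial W$ has a rationally connected model $X$. Moreover, $\partial W$ is isotopic in $\R^{n+e}$ to a nonsingular real algebraic set which is biregularly isomorphic to $X(\R)$.
\end{thm}

The case $e=1$ applies to the boundary of a smooth regular neighborhood of {\it any} compact, connected, $k$-dimensional polyhedron of codimension at least $\sqrt{8k}+2$ in Euclidean space. Larger values of $e$ give statements that do not mention an embedding.

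\begin{cor}\label{par.cor}
Let $W$ be a compact, connected, parallelizable manifold of dimension $n+1$ and handle dimension $\leq k$. If $n\geq 16$ and $11k\leq 6n-8$, then $\partial W$ has a rationally connected model.
\end{cor}

\begin{cor}\label{stpar.cor}
For $n\geq 127$, every closed, stably parallelizable, $\lceil 5n/11\rceil$-connected $n$-manifold is homeomorphic to the real locus of a smooth, projective, rationally connected variety.
\end{cor}

\begin{exmp}\label{conic.exmp}
The closest earlier construction is the conic bundle $x^2+y^2=F(u)$, which also underlies the uniruled threefolds of \cite{HM}. If $W_0=(F\geq 0)\subset\R^{n-1}$, it gives a model of $\partial(W_0\times D^2)$. For regular neighborhoods this covers, roughly, the range $k<n/2$, where a general projection embeds the polyhedron in $\R^{n-1}$. The point of (\ref{main.thm}) is that $k/n$ may be arbitrarily close to 1.
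\end{exmp}

\begin{rem}
These results answer (\ref{q}) only for the stated classes of manifolds. We do not decide whether every simply connected manifold has a rationally connected model, and we do not claim that our models are rational. The numerical bounds are those of the method and may not be sharp.
\end{rem}

\begin{say}[Method of the proof of (\ref{main.thm})]\label{method}
Assume for simplicity that $e=1$. Let $K\subset W$ be a $k$-dimensional spine and project $\R^{n+1}$ to $\R^{k+\ell}$. In general position every fiber meets $K$ in at most $R=1+\lfloor k/\ell\rfloor$ points, however complicated $K$ is. A set of $R$ points is the zero set of a nonnegative polynomial of degree $2R$. The main step is to choose these polynomials so that they vary in a Lipschitz way when points collide. This is possible because of a transversality property of generic simplicial maps (\ref{trans.lem}).

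We obtain a function $G\geq 0$ with zero set $K$ and of degree $2R$ on each fiber (\ref{eq.prop}). After smoothing, a low level set of $G$ is isotopic to $\partial W$ (\ref{level.prop}). Finally, the coefficients of $G$ are approximated by polynomials on the base. Their degrees are huge, but this does not affect rational connectedness as long as the fibers are Fano. The square root comes from balancing $\ell$ against $2k/\ell$.
\end{say}

\section{Applications}

We prove the following more precise version of (\ref{main.thm}). In this section we derive from it the results stated in the introduction.

\begin{thm}\label{tech.thm}
Let $n\geq 5$. The conclusions of (\ref{main.thm}) hold if its numerical assumption is replaced by the existence of an integer $\ell\geq 1$ such that
$$
n\geq k+1+\ell+2e\lfloor k/\ell\rfloor.
$$
One can choose $X$ with a morphism onto a quadric of dimension $k+\ell$ whose general fiber is a Fano complete intersection of $e$ hypersurfaces.
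\end{thm}

\begin{say}[Proof of (\ref{main.thm})]
The assumption implies that $n\geq 5$. Set $\ell=\lceil\sqrt{2ek}\,\rceil$. Then
$$
\ell+2e\lfloor k/\ell\rfloor<\sqrt{8ek}+1\leq n-k.
$$
The left hand side is an integer, so (\ref{tech.thm}) applies.\qed
\end{say}

\begin{say}\label{smale}
We use the following case of the minimal handle theorem of \cite{Smale}. Let $W$ be compact of dimension $n+1\geq 6$, with $W$ and $\partial W$ simply connected. If $H_i(W,\partial W;\mathbb Z)=0$ for $i\leq q+1$, then $W$ has handle dimension $\leq n-q-1$.
\end{say}

\begin{say}[Proof of (\ref{hyp.thm})]
Since $q\leq n-1$, we have $n\geq 10$. Let $W$ be the compact domain bounded by $M$ and $W'$ the closure of its complement in $S^{n+1}$. Both are $q$-connected, by the van Kampen theorem and the Mayer--Vietoris sequence. Thus
$$
H_i(W,M)\cong H_i(S^{n+1},W')=0\quad\mbox{for } i\leq q+1.
$$
By (\ref{smale}) we can apply (\ref{main.thm}) with $e=1$ and $k=\max\{n-q-1,1\}$.\qed
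\end{say}

\begin{say}[Proof of (\ref{par.cor})]
We may assume that $k\geq 1$. Set $e=\max\{1,2k-n+1\}$. By \cite{Hirsch}, $W$ immerses in $\R^{n+1}\subset\R^{n+e}$. Since $n+e\geq 2k+1$, a small perturbation in $\R^{n+e}$ is injective on a $k$-dimensional spine. It therefore embeds a neighborhood of the spine, with trivial normal bundle. This neighborhood contains a copy of $W$.

For $\ell=\lfloor k/2\rfloor+1$ the inequality of (\ref{tech.thm}) follows from $n\geq \frac32k+2+2e$. If $e=2k-n+1$, this says that $11k\leq 6n-8$. Otherwise $e=1$ and $2k<n$, and it holds since $n\geq 16$.\qed
\end{say}

\begin{say}[Proof of (\ref{stpar.cor})]
Let $M$ be the manifold, with any stable framing, and set $q=\lceil 5n/11\rceil$. The Kervaire invariant vanishes in dimensions $>126$ \cite{HHR}. Hence, by \cite{KM}, there is a homotopy sphere $\Sigma$ such that $M\#\Sigma$ bounds a parallelizable, $\lfloor (n-1)/2\rfloor$-connected manifold $W$. Since $q+1\leq\lfloor (n-1)/2\rfloor$, (\ref{smale}) shows that $W$ has handle dimension $\leq k:=n-q-1$. Here $11k\leq 6n-11$, so (\ref{par.cor}) applies. Finally, $M\#\Sigma$ is homeomorphic to $M$.\qed
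\end{say}

\begin{exmp}
A Stein domain of complex dimension $p$ has handle dimension $\leq p$. Thus, for $p\geq 14$, the boundary of every connected, parallelizable Stein domain has a rationally connected model. Taking Milnor fibers, this includes the link of every isolated complete intersection singularity of dimension $\geq 14$.
\end{exmp}

\section{Spines and Generic Projections}

\begin{notation}\label{not}
From now on $W,n,e,k,\ell$ are as in (\ref{tech.thm}). Set
$$
m=k+\ell,\qquad f=n+1-m,\qquad R=\lfloor m/\ell\rfloor=1+\lfloor k/\ell\rfloor.
$$
The numerical assumption says that $f\geq 2+2e(R-1)$. In particular $f\geq 2$ and $\dim W-k\geq 3$. Therefore $\partial W$ is connected and $\pi_1(\partial W)\cong\pi_1(W)$.

We use coordinates
$$
(u,y,z)\in\R^m\times\R^f\times\R^{e-1}=\R^{n+e},
$$
and $\pr$ denotes the projection $(u,y)\mapsto u$. If $e=1$, everything that involves $z$ should be omitted.
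\end{notation}

\begin{say}[Positioning $W$]\label{position}
Gromov's theorem on directed embeddings \cite[4.5.1]{EM} says the following. If the Gauss map of an embedding of an open manifold in Euclidean space is homotopic to a map into an open subset $A$ of the Grassmannian, then the embedding is isotopic to one whose Gauss map has values in $A$.

A normal framing lifts the Gauss map of $W$ to the Stiefel manifold of $(e-1)$-frames in $\R^{n+e}$. The latter is $n$-connected, so the Gauss map is null homotopic. Apply the theorem to $W$ with an open collar attached. We may thus assume that the embedding is
$$
(\iota,\zeta):W\to\R^{n+1}\times\R^{e-1},\quad\mbox{where $\iota$ is an immersion.}
$$
We use $\iota=(u,y)$ as local coordinates on $\inter W$, and set $\pi=\pr\circ\iota$.

The pairs $w\neq w'$ with $\iota(w)=\iota(w')$ form a compact set, on which $\zeta(w)\neq\zeta(w')$. Hence, for some $\theta>0$, the map $(w,z)\mapsto(\iota(w),z)$ is injective on
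$$
\Omega=\{(w,z)\in\inter W\times\R^{e-1}:|z-\zeta(w)|<\theta\}.
$$
We identify $\Omega$ with its image, an open subset of $\R^{n+e}$.

The coordinates $\iota$ define a PL structure on $\inter W$ compatible with the smooth one. A handlebody with indices $\leq k$ collapses to a polyhedron of dimension $\leq k$ (cf.\ \cite[Ch.\ 6]{RS}). So there is a finite simplicial complex $K\subset\inter W$ of dimension $\leq k$ such that $\iota$ is affine on each simplex and $K\subset W$ is a simple homotopy equivalence. After subdividing, every closed star lies in a coordinate chart.

These properties survive a small motion of the vertices. Thus we are free to put the images of the vertices under $\pi$ in general position.
\end{say}

The next lemma is a simplicial analog of the transversality of generic projections \cite{Mather}. It is not automatic, since the simplices may share vertices. The dimension inequality that it implies is known in coding theory as the optimal list decodability of generic linear codes \cite{BGM}. We give a direct proof.

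\begin{lem}\label{trans.lem}
Let $K$ be a finite simplicial complex of dimension $<m$ and $P$ the vector space of maps $p:K\to\R^m$ which are affine on each simplex. For a simplex $\sigma$ let $N_\sigma(p)\subset(\R^m)^*$ be the space of linear forms which are constant on $p(\sigma)$. Then the following holds for all $p$ in a dense open subset of $P$.

If $x_1,\dots,x_s\in K$ are distinct points with the same image under $p$, and $x_i$ lies in the relative interior of $\sigma_i$, then the sum $N_{\sigma_1}(p)+\dots+N_{\sigma_s}(p)$ is direct.
\end{lem}

Proof. Every $N_\sigma(p)$ is nonzero. So the assertion for $s=m+1$ says that no fiber has $m+1$ points, and it is enough to consider $s\leq m+1$.

Fix $\sigma_1,\dots,\sigma_s$, not necessarily distinct. The set of those $p$ for which the assertion fails for some $x_i$ in these simplices is semialgebraic. We need to show that it has empty interior. If not, then, by semialgebraic choice, on a nonempty open subset of $P$ the offending points can be chosen as smooth functions $x_i(p)$.

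Fix $p$ in this open set. Choose a nontrivial relation $\sum\lambda_i=0$ with $\lambda_i\in N_{\sigma_i}(p)$ such that $I=\{i:\lambda_i\neq 0\}$ is minimal. Note that $|I|\geq 2$. The point $p(x_i(p))$ is independent of $i$. Differentiating in a direction $\dot p\in P$, we see that
$$
\dot p(x_i)+d(p|_{\sigma_i})(\dot x_i)
$$
is independent of $i$. The second term is killed by $\lambda_i$, hence $\sum\lambda_i(\dot p(x_i))=0$. Let $x_i^v$ denote the barycentric coordinate of $x_i$ at the vertex $v$. Since $\dot p(x_i)=\sum_vx_i^v\,\dot p(v)$ and the $\dot p(v)$ are arbitrary,
$$
\sum_i x_i^v\lambda_i=0\quad\mbox{for every vertex $v$.}
$$
Pick $i_0\in I$. Then $\sum_i(x_i^v-x_{i_0}^v)\lambda_i=0$ is a relation with smaller support, so it is trivial. Thus $x_i=x_{i_0}$ for all $i\in I$, a contradiction.\qed

\begin{defn}
We assume from now on that $p=\pi|_K$ satisfies (\ref{trans.lem}). The {\it weight} of a simplex $\sigma$ is
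$$
\mu(\sigma)=\lfloor \dim N_\sigma(p)/\ell\rfloor.
$$
The points of its relative interior are given the same weight. Since $\dim N_\sigma(p)\geq m-k=\ell$, all weights are at least 1.
\end{defn}

\begin{cor}\label{weight.cor}
Let $x_1,\dots,x_s\in K$ be distinct points in a fiber of $\pi$. Then
\begin{enumerate}
\item $\sum\mu(x_i)\leq R$, and
\item $\sum\mu(x_i)\leq\mu(\sigma)$ if each $x_i$ is in the relative interior of a simplex containing $\sigma$.
\end{enumerate}
\end{cor}

Proof. The direct sum of the $N_{\sigma_i}(p)$ is contained in $(\R^m)^*$, and in the second case it is contained in $N_\sigma(p)$.\qed

\section{Equations of Low Degree}

In this section we find equations for the spine which are polynomials of small degree in $y$ and $z$.

\begin{defn}
A function of $u$ is called {\it admissible} if it is semialgebraic and locally Lipschitz. A function $g(u,y)$ is called {\it monic of degree $2r$} if $g\geq 0$ and
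$$
g=|y|^{2r}+\sum_{|I|<2r}a_I(u)y^I\quad\mbox{with admissible $a_I$.}
$$
Products of monic functions are monic. So are convex combinations, with admissible coefficients, of monic functions of the same degree. The notion is invariant under translations and under the shears $y\mapsto y-Lu$, where $L$ is linear.

Admissible partitions of unity exist for finite open covers of spheres. They can be built from the functions $\max\{0,r-|u-u_0|\}$.
\end{defn}

\begin{say}[Local cones]\label{cones}
Let $x$ be in the relative interior of a simplex $\sigma$. In the coordinates $\iota$, near $x$ the complex $K$ agrees with $\iota(x)+C_\sigma$. Here $C_\sigma\subset\R^m\times\R^f$ is a closed cone that does not depend on $x$. It is invariant under translation by the tangent space $T_\sigma$ of $\sigma$.

The cone $C_\sigma$ has one stratum for each simplex $\tau\supset\sigma$, and the stratum of $\sigma$ is $T_\sigma$. Near a point $c$ of the stratum of $\tau$ it agrees with $c+C_\tau$. We give such a point the weight $\mu(\tau)$.

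Any finite subset of $C_\sigma$ can be scaled into a small neighborhood of the origin. Hence, by (\ref{weight.cor}.2), every fiber of $\pr:C_\sigma\to\R^m$ has total weight $\leq\mu(\sigma)$. In particular the fiber over $0$ is $\{0\}$. Thus $\pr$ is proper on $C_\sigma$ and injective on $T_\sigma$.
\end{say}

\begin{lem}\label{cone.lem}
For every $\sigma$ there is a monic function $g_\sigma$ of degree $2\mu(\sigma)$ on $\R^m\times\R^f$ whose zero set is $C_\sigma$.
\end{lem}

Proof. We use descending induction on $\dim\sigma$. Set $\mu=\mu(\sigma)$. After a shear, $T_\sigma\subset\R^m\times\{0\}$. Write $\R^m=T_\sigma\oplus U$. It is enough to construct $g_\sigma$ on $U\times\R^f$, since we can then extend it to be constant along $T_\sigma$.

Let $u_0$ be a point of the unit sphere $S\subset U$, and let $c_1,\dots,c_s$ be the points of $C_\sigma$ over $u_0$. They lie in the strata of simplices $\tau_i$ which strictly contain $\sigma$. (If $\sigma$ is maximal then $s=0$, which starts the induction.) By (\ref{cones}), $\sum\mu(\tau_i)\leq\mu$. Therefore
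$$
(1+|y|^2)^{\mu-\sum\mu(\tau_i)}\prod_i g_{\tau_i}\bigl((u,y)-c_i\bigr)
$$
is monic of degree $2\mu$. Its zero set is $\bigcup(c_i+C_{\tau_i})$. By properness this agrees with $C_\sigma$ over a neighborhood of $u_0$.

Patch finitely many of these functions with an admissible partition of unity on $S$. We get a monic function $g(u,y)$ for $u\in S$, whose zero set is the part of $C_\sigma$ over $S$. Define
$$
g_\sigma(tu,y)=t^{2\mu}g(u,y/t)\quad (t>0,\ u\in S),\qquad g_\sigma(0,y)=|y|^{2\mu}.
$$
The zero set is $C_\sigma$. For $|I|<2\mu$ the coefficient of $y^I$ is Lipschitz on $S$ and homogeneous of degree $2\mu-|I|\geq 1$. Hence it is admissible on all of $U$.\qed

\begin{say}[Lifting the spine]\label{lift}
We replace $\zeta$ near $K$ by a function $\zeta'$ such that $|\zeta'-\zeta|<\theta/2$ and such that, near each point of $K$, $\zeta'$ is an admissible function of $u$ alone.

The fibers of $\pi|_K$ are finite. Around the points $x_i$ of a fiber choose disjoint open sets $V_i$ on which $|\zeta-\zeta(x_i)|<\theta/2$. They cover the part of $K$ over a small ball in $\R^m$. On their union take the function which equals $\zeta(x_i)$ on $V_i$. Patching finitely many of these with an admissible partition of unity in $u$ gives $\zeta'$.

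Let $K'\subset\Omega\subset\R^{n+e}$ be the graph of $\zeta'|_K$.
\end{say}

We view $\R^m$ as $S^m\setminus\{\infty\}$ by stereographic projection.

\begin{prop}\label{eq.prop}
There are a function $G$ and an $\R^{e-1}$-valued function $h$ on $S^m\times\R^f\times\R^{e-1}$ with the following properties.
\begin{enumerate}
\item $G$ and $h$ are polynomials in $(y,z)$, of degree $2R$ and at most $2R-1$ respectively. Their coefficients are admissible and constant near $u=\infty$.
\item For every $u$, the degree $2R$ part of $G$ is positive away from the origin.
\item $G\geq 0$ and its zero set is $K'$.
\item At each point of $K'$ we have $h=0$, and $\partial h/\partial z$ is a positive multiple of the identity.
\end{enumerate}
\end{prop}

Proof. Let $u_0\in\pi(K)$ and let $x_1,\dots,x_s$ be the points of $K$ over $u_0$. Say $x_i$ is in the relative interior of $\sigma_i$ and has weight $\mu_i$. Near $x_i$ write $\zeta'=\zeta_i(u)$. For $u$ near $u_0$ set
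$$
G_i=g_{\sigma_i}\bigl((u,y)-\iota(x_i)\bigr)+|z-\zeta_i(u)|^{2\mu_i}.
$$
Over a small ball around $u_0$, the set $K'$ is the disjoint union of the sets $(G_i=0)$. By (\ref{weight.cor}.1), $\sum\mu_i\leq R$. Over this ball define
$$
G^{u_0}=(1+|y|^2+|z|^2)^{R-\sum\mu_i}\prod_iG_i,
\qquad
h^{u_0}=\sum_i\bigl(z-\zeta_i(u)\bigr)\prod_{j\neq i}G_j.
$$
These have the required degrees, and (2--3) hold over the ball. At a point of $(G_i=0)$ we have $z=\zeta_i(u)$ and $\partial G_i/\partial z=0$. So $h^{u_0}=0$ there, and $\partial h^{u_0}/\partial z$ is multiplication by $\prod_{j\neq i}G_j>0$.

Over $S^m\setminus\pi(K)$ use $(1+|y|^2+|z|^2)^R$ and $0$. Properties (2--4) are preserved by convex combinations. Thus an admissible partition of unity on $S^m$ gives $G$ and $h$.\qed

\section{The Topology of Level Sets}

For a polynomial $G\geq 0$, the sets $(G\leq\varepsilon)$ are the algebraic neighborhoods of \cite{Durfee}. Our equations are only Lipschitz in $u$, so we have to check that smoothing them creates no new topology.

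Let $G_\delta$ and $h_\delta$ be obtained by convolving the coefficients of $G$ and $h$ with a smooth nonnegative function of integral 1, supported in the ball of radius $\delta$ in $\R^m$. The new coefficients are smooth on $S^m$ and converge uniformly to the old ones as $\delta\to 0$.

\begin{prop}\label{level.prop}
For $0<\delta\ll\varepsilon\ll 1$, the equations $G_\delta=\varepsilon$, $h_\delta=0$ cut out transversally a compact submanifold $M'\subset S^m\times\R^f\times\R^{e-1}$. It lies in $\R^{n+e}$, where it is isotopic to $\partial W$. The projection $M'\to\R^m$ is a submersion at some point.
\end{prop}

The proof takes up the rest of this section.

\begin{say}[Eliminating $z$]\label{elim}
By (\ref{eq.prop}.4) there are $\eta,\kappa>0$ and a compact polyhedral neighborhood $V$ of $K$ such that
$$
\Omega'=\{(w,z):w\in V,\ |z-\zeta'(w)|\leq\eta\}
$$
lies in $\Omega$, and the symmetric part of $\partial h/\partial z$ is $\geq\kappa$ on $\Omega'$. After shrinking $V$ we also have $|h(w,\zeta'(w))|<\kappa\eta/2$ on $V$.

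For each $w\in V$, the map $z\mapsto h(w,z)$ is injective on the ball $|z-\zeta'(w)|\leq\eta$ and points outward along its boundary. Hence it has a unique zero $\phi(w)$ in the ball, and this is an interior point. For small $\delta$ the same holds for $h_\delta$, and the zeros $\phi_\delta$ converge uniformly to $\phi$. Set
$$
\gamma(w)=G(w,\phi(w)),\qquad\gamma_\delta(w)=G_\delta(w,\phi_\delta(w)).
$$
Then $\gamma\geq 0$, its zero set is $K$, and $\gamma_\delta\to\gamma$ uniformly.

Let $a(u)$ be the vector of all coefficients of $G$ and $h$, and $a_\delta(u)$ its convolution. Apply the implicit function theorem with the coefficients as parameters. Near any point of $\inter V$, for small $\delta$, we get
$$
\gamma(u,y)=\Gamma(a(u),y),\qquad\gamma_\delta(u,y)=\Gamma(a_\delta(u),y),
$$
where $\Gamma$ is smooth, semialgebraic and independent of $\delta$. Thus $\gamma_\delta$ is smooth, while $\gamma$ is locally Lipschitz and semialgebraic.

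By (\ref{eq.prop}.2--3), the sets $(G\leq t)$ for $t>0$ are compact and form a neighborhood basis of $K'$. Choose $\varepsilon$ so small that $(G\leq 3\varepsilon)\subset\inter\Omega'$. Again by (\ref{eq.prop}.2), $(G_\delta\leq\varepsilon)\subset(G\leq 2\varepsilon)$ for small $\delta$. Hence $M'$ is exactly the graph of $\phi_\delta$ over $(\gamma_\delta=\varepsilon)$.
\end{say}

\begin{say}[A transversal flow]\label{flow}
A point is {\it Clarke critical} for a locally Lipschitz function if $0$ is in the convex hull of the limits of its gradients at nearby points of differentiability. A semialgebraic function has only finitely many Clarke critical values \cite{BDLS}. Applying this in finitely many charts, we may assume that $\gamma$ has none in $(0,3\varepsilon]$.

Near each point of $Z=(0<\gamma<3\varepsilon)$ there is then a constant vector field $\xi$ such that $d\gamma(\xi)\geq 1$ wherever $\gamma$ is differentiable. A partition of unity gives a smooth vector field $\xi$ on all of $Z$ with this property. By Fubini's theorem in flow boxes and by continuity, $\gamma$ increases at rate at least 1 along every trajectory. So no half trajectory stays in a compact subset of $Z$, and on each maximal trajectory $\gamma$ takes every value in $(0,3\varepsilon)$ exactly once.

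We claim that $d\gamma_\delta(\xi)\geq 1/2$ on the compact set $(\varepsilon/2\leq\gamma\leq 2\varepsilon)$ if $\delta$ is small. Locally, writing $\xi=(\xi_u,\xi_y)$,
$$
d\gamma_\delta(\xi)=\frac{\partial\Gamma}{\partial a}\,Da_\delta(u)\,\xi_u+\frac{\partial\Gamma}{\partial y}\,\xi_y.
$$
The same formula holds for $\gamma$ wherever $a$ is differentiable. The matrix $Da_\delta(u)$ is an average of the bounded matrices $Da(u')$ with $|u'-u|\leq\delta$. All the other factors are continuous. Hence, up to an error which tends to 0 uniformly with $\delta$, $d\gamma_\delta(\xi)$ is an average of values of $d\gamma(\xi)$. This proves the claim.

We may also assume that $|\gamma_\delta-\gamma|<\varepsilon/2$. Then
$$
N=(\gamma_\delta\leq\varepsilon)\subset\inter V
$$
is a compact smooth manifold, and $\partial N$ meets each trajectory once, transversally. Since $\partial h_\delta/\partial z$ is invertible on $\Omega'$, the equations of $M'$ are transversal.

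Sliding along the trajectories shows that $N\setminus K$ is a product $\partial N\times(0,1]$. It also gives a homeomorphism between $N$ and $(\gamma\leq\varepsilon)$ which is the identity near $K$.
\end{say}

\begin{say}[Comparing $N$ and $W$]\label{scob}
A continuous semialgebraic function on a compact semialgebraic set becomes piecewise linear after a homeomorphism \cite[II.3.1]{Shiota}. So, for small $\varepsilon$, the set $(\gamma\leq\varepsilon)$ collapses to $K$ in a suitable triangulation. Whitehead torsion is a topological invariant \cite{Chapman}. Thus $K\subset N$ is a simple homotopy equivalence, and therefore so is $N\subset W$.

Set $Q=W\setminus\inter N$. By (\ref{flow}), $\partial N$ is a deformation retract of $N\setminus K$ and $Q$ is a deformation retract of $W\setminus K$. Since $K$ has codimension $\geq 3$, the inclusions of $\partial N$ and $Q$ in $W$ are isomorphisms on $\pi_0$ and $\pi_1$. The same holds for $\partial W$ by (\ref{not}).

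By excision in the universal cover, $\partial N\subset Q$ is a simple homotopy equivalence. By Poincar\'e duality, $\partial W\subset Q$ is a homotopy equivalence. As $\dim Q\geq 6$, the $s$-cobordism theorem \cite{Kervaire} shows that $Q$ is diffeomorphic to $\partial N\times[0,1]$. So $\partial W$ and $\partial N$ are isotopic in $W$. Linear interpolation between $\zeta$ and $\phi_\delta$ takes place in $\Omega$, and it gives an isotopy from $\partial N$ to $M'$.

Finally, start at any point of $N$ and move in a fixed $y$-direction. Since $\iota(N)$ is bounded, we reach $\partial N$. Thus $\pi(\partial N)=\pi(N)$, and this set has interior points. By Sard's theorem, $M'\to\R^m$ is a submersion somewhere. This completes the proof of (\ref{level.prop}).\qed
\end{say}

\section{Proof of the Main Theorem}

\begin{say}\label{rc.facts}
We need two facts about complex projective varieties.
\begin{enumerate}
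\item Smooth Fano varieties are rationally connected \cite{Campana,KMM}.
\item If a variety maps onto a rationally connected variety with rationally connected general fiber, then it is rationally connected \cite{GHS}.
\end{enumerate}
\end{say}

\begin{say}[Proof of (\ref{tech.thm})]
Set $r=f+e-1$. Take $G_\delta-\varepsilon$ and the $e-1$ components of $h_\delta$ as in (\ref{level.prop}). Homogenize them in $(y,z)$ to forms of degrees
$$
2R,\ 2R-1,\ \dots,\ 2R-1
$$
on $\PP^r$, whose coefficients are smooth functions on $S^m$. By (\ref{eq.prop}.2) the first form has no real zeros on the hyperplane at infinity. So the forms cut out $M'$ transversally in the compact manifold $S^m\times\R\PP^r$.

Let $B\subset\mathbb A^{m+1}$ be the real affine quadric with $B(\R)=S^m$. Approximate the coefficients in the $C^1$ topology by polynomial functions on $B$. By adding small real constants, we can also arrange that over one chosen point of $B(\R)$ the forms define a smooth complete intersection in $\PP^r_\C$. Let $Y\subset B\times\PP^r$ be the subscheme defined by the new forms.

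If the approximation is close enough, then $Y$ is smooth along $Y(\R)$, and $Y(\R)$ is obtained from $M'$ by a $C^1$ small isotopy. In particular $Y(\R)$ is connected and lies in $\R^{n+e}$, and $Y(\R)\to S^m$ is a submersion somewhere. Stereographic projection is biregular, so $Y(\R)$ is a nonsingular algebraic subset of $\R^{n+e}$ isotopic to $\partial W$.

Over a dense open subset of $B$, the fibers of $Y$ are smooth complete intersections of dimension $f-1\geq 1$, hence geometrically irreducible. So exactly one irreducible component $Y_0\subset Y$ dominates $B$, and it is geometrically irreducible. The set $Y(\R)$ is connected and consists of smooth points, so it lies on a single component. That component dominates $B$, thus $Y(\R)=Y_0(\R)$.

By (\ref{not}), the sum of the degrees of the forms is
$$
2R+(e-1)(2R-1)=2+2e(R-1)+(e-1)\leq r.
$$
By adjunction, the general fiber of $Y_0\to B$ is Fano.

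Let $\bar B\subset\PP^{m+1}$ be the projective quadric. It has no real points at infinity, so taking the closure of $Y_0$ in $\bar B\times\PP^r$ adds no real points. Let $X$ be a projective resolution of this closure, defined over $\R$, which is an isomorphism over the smooth locus. Then $X(\R)$ is biregularly isomorphic to $Y(\R)$, and $X\to\bar B$ has the same general fiber as $Y_0\to B$. Since $\bar B$ is rational, $X$ is rationally connected by (\ref{rc.facts}).\qed
\end{say}

\begin{thebibliography}{BDLS07}

\bibitem[Ba26]{Banecki} J. Banecki, Optimal embedding dimension in the Nash--Tognoli theorem, arXiv:2605.22928.

\bibitem[BM92]{BM} R. Benedetti and A. Marin, D\'echirures de vari\'et\'es de dimension trois et la conjecture de Nash de rationalit\'e en dimension trois, Comment. Math. Helv. 67 (1992), 514--545.

\bibitem[BDLS07]{BDLS} J. Bolte, A. Daniilidis, A. Lewis and M. Shiota, Clarke subgradients of stratifiable functions, SIAM J. Optim. 18 (2007), 556--572.

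\bibitem[BGM23]{BGM} J. Brakensiek, S. Gopi and V. Makam, Generic Reed--Solomon codes achieve list-decoding capacity, Proc. 55th ACM Symposium on Theory of Computing, 2023.

\bibitem[Ca92]{Campana} F. Campana, Connexit\'e rationnelle des vari\'et\'es de Fano, Ann. Sci. \'Ecole Norm. Sup. 25 (1992), 539--545.

\bibitem[Ch74]{Chapman} T. A. Chapman, Topological invariance of Whitehead torsion, Amer. J. Math. 96 (1974), 488--497.

\bibitem[Co14]{Comessatti} A. Comessatti, Sulla connessione delle superficie razionali reali, Ann. Mat. Pura Appl. 23 (1914), 215--283.

\bibitem[Du83]{Durfee} A. Durfee, Neighborhoods of algebraic sets, Trans. Amer. Math. Soc. 276 (1983), 517--530.

\bibitem[EM02]{EM} Y. Eliashberg and N. Mishachev, Introduction to the $h$-principle, Grad. Stud. Math. 48, Amer. Math. Soc., 2002.

\bibitem[GHS03]{GHS} T. Graber, J. Harris and J. Starr, Families of rationally connected varieties, J. Amer. Math. Soc. 16 (2003), 57--67.

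\bibitem[HHR16]{HHR} M. Hill, M. Hopkins and D. Ravenel, On the nonexistence of elements of Kervaire invariant one, Ann. of Math. 184 (2016), 1--262.

\bibitem[Hi61]{Hirsch} M. Hirsch, On imbedding differentiable manifolds in Euclidean space, Ann. of Math. 73 (1961), 566--571.

\bibitem[HM05]{HM} J. Huisman and F. Mangolte, Every orientable Seifert 3-manifold is a real component of a uniruled algebraic variety, Topology 44 (2005), 63--71.

\bibitem[Ke65]{Kervaire} M. Kervaire, Le th\'eor\`eme de Barden--Mazur--Stallings, Comment. Math. Helv. 40 (1965), 31--42.

\bibitem[KM63]{KM} M. Kervaire and J. Milnor, Groups of homotopy spheres I, Ann. of Math. 77 (1963), 504--537.

\bibitem[Kh00]{Kharlamov} V. Kharlamov, Vari\'et\'es de Fano r\'eelles (d'apr\`es C. Viterbo), S\'eminaire Bourbaki 1999/2000, Exp. 872.

\bibitem[Ko98]{K98} J. Koll\'ar, The Nash conjecture for threefolds, Electron. Res. Announc. Amer. Math. Soc. 4 (1998), 63--73.

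\bibitem[Ko00]{K00} J. Koll\'ar, The Nash conjecture for nonprojective threefolds, arXiv:math/0009108.

\bibitem[Ko01]{K01} J. Koll\'ar, Which are the simplest algebraic varieties?, Bull. Amer. Math. Soc. 38 (2001), 409--433.

\bibitem[KMM92]{KMM} J. Koll\'ar, Y. Miyaoka and S. Mori, Rational connectedness and boundedness of Fano manifolds, J. Differential Geom. 36 (1992), 765--779.

\bibitem[Ma73]{Mather} J. Mather, Generic projections, Ann. of Math. 98 (1973), 226--245.

\bibitem[Na52]{Nash} J. Nash, Real algebraic manifolds, Ann. of Math. 56 (1952), 405--421.

\bibitem[RS72]{RS} C. Rourke and B. Sanderson, Introduction to piecewise-linear topology, Springer, 1972.

\bibitem[Se36]{Seifert} H. Seifert, Algebraische Approximation von Mannigfaltigkeiten, Math. Z. 41 (1936), 1--17.

\bibitem[Sh97]{Shiota} M. Shiota, Geometry of subanalytic and semialgebraic sets, Progr. Math. 150, Birkh\"auser, 1997.

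\bibitem[Sm62]{Smale} S. Smale, On the structure of manifolds, Amer. J. Math. 84 (1962), 387--399.

\bibitem[To73]{Tognoli} A. Tognoli, Su una congettura di Nash, Ann. Scuola Norm. Sup. Pisa 27 (1973), 167--185.

\end{thebibliography}
\end{document}
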